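# Quantitative stable limit theorems on the Wiener space under minimal smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine Malliavin calculus with optimal transport in order to compare a vector of multiple Skorohod integrals of order at most $q$ with a mixture of nondegenerate Gaussian laws. Nourdin, Nualart and Peccati [*Ann. Probab.* **44** (2016) 1–41] obtained such a comparison for test functions with $2q+1$ bounded derivatives. We prove that $q-1$ derivatives suffice, in every dimension and with no logarithmic loss in the rate, and that this number is optimal. This gives linear bounds in total variation for $q=1$ and in the Wasserstein distance for $q=2$. One step of the proof shows that, in every dimension, the total variation distance to the standard Gaussian law is at most twice the Stein discrepancy. We apply the results to weighted quadratic variations of a fractional Brownian motion.

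## 1. Introduction and overview

Stable convergence, a notion due to Rényi [Re], is the natural framework for limit theorems in which the asymptotic covariance is random. The limit then has the form $S\eta$, where $S$ is a random matrix and $\eta$ is an independent standard Gaussian vector. On the Wiener space, criteria for the stable convergence of multiple Skorohod integrals were found in [NN, HN].

Nourdin, Nualart and Peccati made these criteria quantitative. Let $F=(\delta^{q_1}(u_1),\dots,\delta^{q_d}(u_d))$ and $q=\max_k q_k$. Their main result [NNP, Theorem 5.1] bounds
$$
\big|E[\varphi(F,Y)]-E[\varphi(S\eta,Y)]\big| \tag{1.1}
$$
by brackets between the $u_k$ and the Malliavin derivatives of $F$, $S$ and $Y$. There $S$ is diagonal, $Y$ belongs to the first chaos, and $\varphi$ has $2q+1$ bounded derivatives. Rougher test functions are reached by smoothing, which degrades the rate. For $d=q=1$, the Wasserstein bound of [NNP, Theorem 3.4] is a cube root of the brackets, and the exponent in the Kolmogorov distance is at most $1/6$.

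Several later works deal with nonsmooth test functions. Koike [Ko] treats random polytopes and full covariance matrices. Nualart and Yoshida [NY] obtain asymptotic expansions, which cover measurable test functions under higher-order regularity and nondegeneracy assumptions on Malliavin matrices. Pratelli and Rigo [PR] prove total variation bounds for particular quadratic functionals. The regularization results of [BCP, KZ] turn weak bounds into total variation bounds, at the price of a loss in the exponent and of assumptions on Malliavin determinants.

For $d\ge2$, total variation is a difficulty even when $S$ is deterministic. The entropic bounds of [NPS, LNP] contain a logarithm and require further assumptions on the law of $F$. The logarithm is absent from [NPY], which covers convex sets, with a constant of order $d^{41/24}$. For sequences in a fixed Wiener chaos, the exact total variation rate was recently found in [CCL], with constants depending on the sequence.

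The aim of this paper is to determine how much smoothness in $x$ a test function $\varphi(x,y)$ needs for (1.1) to be linear in the brackets. We allow a full matrix $S$ and a general Malliavin differentiable vector $Y$. When $S$ is invertible, the answer is $q-1$ derivatives.

- For $q=1$, the function $\varphi$ may be merely bounded and measurable in $x$ (Theorem 3.4). Only first Malliavin derivatives are used, and nothing is assumed on the Malliavin matrix of $F$. For $S=I$ we obtain, in every dimension,
$$
d_{\rm TV}(F,\eta)\le 2\Big(\sum_{i,j}E\big[(\langle u_i,DF_j\rangle-\mathbf 1_{i=j})^2\big]\Big)^{1/2}. \tag{1.2}
$$
This extends the main estimate of [NPY] from convex sets to all Borel sets and removes the dimension from its constant.

- For $q\ge2$, the brackets of [NNP, Theorem 5.1] control (1.1) when $\varphi$ has $q-1$ derivatives in $x$ (Theorem 5.1). No Hölder norm of lower order can be used (Proposition 5.3).

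Invertibility cannot be dispensed with, as one sees by taking $S=0$ and $F$ Gaussian with small variance. Accordingly, our brackets are weighted by powers of $S^{-1}$. They are also measured in $L^2$ for $q=1$, and in any $L^p$ with $p>1$ for $q\ge2$, whereas [NNP] uses $L^1$. Without invertibility we obtain an $L^1$ bound with $q+1$ derivatives.

The main obstacle is that, for $d\ge2$, the solution of Stein's equation fails by a logarithm to gain two bounded derivatives (see [GMS]). For $q=1$ we replace that equation by a differential inequality, which we solve by truncating the Hessian of an optimal transport potential. For $q\ge2$ we show that the unbounded term has bounded moments. To our knowledge, (1.2) and Theorems 3.1, 3.4 and 5.1(b) are new.

Several ingredients come from earlier work. The interpolation is that of [NNP]. Comparing the determinant and the trace of the Hessian of a transport potential is a familiar device [CE, Se], and the stability of differential inequalities under convex envelopes goes back to [ALL]. The recursive step in the proof of Theorem 3.4 is modeled on [SY, NPY]. A qualitative precedent for deducing absolute continuity from a divergence constraint is [DPR].

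Section 2 collects preliminaries, and Section 3 deals with integrals of order one. Section 4 prepares for higher orders, which are treated in Section 5. Section 6 contains the application. Optimality is proved in the Appendix.

## 2. Gaussian analysis and stable convergence

Throughout, $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm, $A:B$ is the scalar product of matrices, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For a vector field $f$ we put $\nabla f=(\partial_jf_i)_{i,j}$. The class $C_b^\infty$ consists of the smooth functions that are bounded together with each of their derivatives.

### 2.1. Malliavin calculus

We refer to [Nu, NP] for the following facts. Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$. We write $D$ for the Malliavin derivative, $D_eG=\langle DG,e\rangle$, and $\mathbb D^{k,p}$ for the Sobolev spaces. The multiple Skorohod integral satisfies
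$$
E[G\,\delta^q(u)]=E\langle D^qG,u\rangle,\qquad G\in\mathbb D^{q,2},\ u\in\operatorname{Dom}\delta^q. \tag{2.1}
$$
By Meyer's inequalities, $\delta^q$ is continuous from $\mathbb D^{k+q,p}(\mathfrak H^{\otimes q})$ to $\mathbb D^{k,p}$ for $1<p<\infty$, and the same holds for Hilbert-valued integrands. For $e,e'\in\mathfrak H$ and $G\in\mathbb D^{2,2}$ ($\mathbb D^{1,2}$ suffices in the first line),
$$
\begin{aligned}
GX(e)&=\delta(Ge)+D_eG,\\
G\,(X(e)X(e')-\langle e,e'\rangle)&=\delta^2(G\,e\otimes e')+\delta(D_eG\,e'+D_{e'}G\,e)+D_eD_{e'}G.
\end{aligned}\tag{2.2}
$$

### 2.2. The Ornstein–Uhlenbeck semigroup on $\mathbb R^d$

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. The letters $\eta,\eta'$ denote vectors with law $\gamma$, independent of everything else. Set
$$
c_t=\sqrt{1-e^{-2t}},\qquad P_tg(x)=E[g(e^{-t}x+c_t\eta)],\qquad \mathcal Lg=\operatorname{tr}\nabla^2g-x\cdot\nabla g .
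$$
The Hermite tensors are $H_k(x)=(-1)^ke^{|x|^2/2}\nabla^ke^{-|x|^2/2}$, so that $H_2(x)=xx^T-I$. We shall use Bessel's inequality and Meyer's inequality [Nu, Theorem 1.5.1] in the forms
$$
|E[g(\eta)H_k(\eta)]|^2\le k!\,E[g(\eta)^2],\qquad \|\nabla^2w\|_{L^p(\gamma)}\le C_p\|\mathcal Lw\|_{L^p(\gamma)}\quad(1<p<\infty). \tag{2.3}
$$

### 2.3. Stable convergence, distances and interpolation

A sequence $F_n$ converges stably to $S\eta$ if and only if $(F_n,Y)$ converges in law to $(S\eta,Y)$ for every $Y=(X(h_1),\dots,X(h_m))$. Bounds on (1.1) therefore quantify stable convergence. We write $d_{\rm TV}(F,G)=\sup_B|P(F\in B)-P(G\in B)|$, and $d_{\rm W}(F,G)$ for the supremum of $|E\varphi(F)-E\varphi(G)|$ over $1$-Lipschitz $\varphi$.

Let $F,S,Y$ take values in $\mathbb R^d$, $\mathbb R^{d\times d}$ and $\mathbb R^m$, where $m\ge0$, and assume $E|F|+E|S|^2<\infty$. Write $\theta=(s,y)$ and $\Theta=(S,Y)$. For $\varphi(x,\theta)$ in $C_b^\infty$, set
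$$
U_t\varphi(x,\theta)=E[\varphi(e^{-t}x+c_ts\eta,\theta)].
$$
Since $\partial_tU_t\varphi=ss^T:\nabla_x^2U_t\varphi-x\cdot\nabla_xU_t\varphi$, we have for $t_0\ge0$
$$
E[U_{t_0}\varphi(F,\Theta)]-E[\varphi(S\eta,\Theta)]=\int_{t_0}^\infty E\big[F\cdot\nabla_xU_t\varphi(F,\Theta)-SS^T:\nabla_x^2U_t\varphi(F,\Theta)\big]dt. \tag{2.4}
$$

## 3. Total variation bounds for integrals of order one

### 3.1. Gaussian targets

**Theorem 3.1.** *Let $Z$ be a random vector in $\mathbb R^d$. Let $A$ be a random $d\times d$ matrix and $V$ a random vector, both square integrable, such that*
$$
E[Z\cdot f(Z)-\operatorname{div}f(Z)]=E[A:\nabla f(Z)+V\cdot f(Z)] \tag{3.1}
$$
*for every $f\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. Then*
$$
d_{\rm TV}(Z,\eta)^2\le4E|A|^2+E|V|^2 .
$$
*More generally, let $W$ take values in an open subset $O$ of a Euclidean space. If (3.1) holds with $f(Z,W)$ in place of $f(Z)$ for all $f\in C_c^\infty(\mathbb R^d\times O;\mathbb R^d)$, the derivatives acting on the first variable, then $d_{\rm TV}((Z,W),(\eta,W))$ obeys the same bound.*

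If $Z$ has a Stein kernel $\tau$, one can take $A=\tau(Z)-I$ and $V=0$. Then $\|A\|_2$ is the Stein discrepancy of [LNP]. No symmetry or positivity of $\tau$ is required.

**Corollary 3.2.** *If $F_i=\delta(u_i)\in\mathbb D^{1,2}$ for $i=1,\dots,d$, then (1.2) holds. If the $F_i$ are multiple Wiener–Itô integrals of arbitrary orders and $F$ has identity covariance, then*
$$
d_{\rm TV}(F,\eta)\le2\sqrt{E|F|^4-E|\eta|^4}.
$$

*Proof.* By (2.1), relation (3.1) holds with $A_{ij}=\langle u_i,DF_j\rangle-\mathbf 1_{i=j}$ and $V=0$. If $F_i$ is a multiple integral of order $q_i$, take $u_i=DF_i/q_i$. The inequality $E|A|^2\le E|F|^4-E|\eta|^4$ is then established in [NR, proof of Theorem 4.3]. ∎

The proof of Theorem 3.1 rests on the following substitute for Stein's equation.

**Lemma 3.3.** *Let $h\in C_c^\infty(\mathbb R^d)$ with $0\le h\le1$. Let $0<t\le4/5$ and $\lambda=\log\int e^{th}d\gamma$. There is a function $\psi$ with Lipschitz gradient such that, almost everywhere,*
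$$
\mathcal L\psi\ge th-\lambda+\tfrac9{100}|\nabla^2\psi|^2+\tfrac12|\nabla\psi|^2. \tag{3.2}
$$

*Proof. Step 1: a transport potential.* Let $\nu=e^{th-\lambda}\gamma$. Brenier's theorem [Br] gives a convex function $\Phi$ whose gradient maps $\nu$ to $\gamma$. Both densities are smooth and positive on $\mathbb R^d$, so $\Phi$ is smooth on $\mathbb R^d$ by Caffarelli's regularity theory ([Ca]; see [CEF] for unbounded domains). The change of variables formula gives
$$
\log\det\nabla^2\Phi=th-\lambda+\tfrac12|\nabla\Phi|^2-\tfrac12|x|^2. \tag{3.3}
$$

We need a growth bound, which follows from monotonicity in the manner of [CoF]. Suppose $y=\nabla\Phi(x)\ne0$ and let
$$
\mathcal K=\{x+w:\ 0<|w|\le1,\ w\cdot y\ge|w||y|/2\}.
$$
The volume of $\mathcal K$ depends only on $d$. Since $(\nabla\Phi(x+w)-y)\cdot w\ge0$, we have $|\nabla\Phi|\ge|y|/2$ on $\mathcal K$. Hence, with positive constants depending on $d$,
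$$
c\,e^{-(|x|+1)^2/2}\le\nu(\mathcal K)\le\gamma\{|z|\ge|y|/2\}\le Ce^{-|y|^2/16}.
$$
It follows that $|\nabla\Phi(x)|\le3|x|+C$. Thus $g(x)=2|x|^2-\Phi(x)$ satisfies $g(x)/|x|\to\infty$ as $|x|\to\infty$.

*Step 2: truncation of the Hessian.* Let $\hat g$ be the convex envelope of $g$, and set $\Psi=2|x|^2-\hat g$. Equivalently,
$$
\Psi(x)=\sup\sum_ip_i\big[\Phi(x+z_i)-2|z_i|^2\big], \tag{3.4}
$$
where the supremum runs over finite families with $p_i>0$, $\sum p_i=1$ and $\sum p_iz_i=0$. It is attained because $g$ is continuous and superlinear [HL, Section X.1.5]. By (3.4), $\Psi$ is convex. So is $2|x|^2-\Psi$. Therefore $\nabla\Psi$ is Lipschitz, and $0\le\nabla^2\Psi\le4I$ wherever $\nabla\Psi$ is differentiable, which is almost everywhere.

Fix such a point $x$ and an optimal family $(p_i,z_i)$. The function $x'\mapsto\Psi(x')-\sum p_i\Phi(x'+z_i)$ is minimal at $x$, so
$$
\nabla^2\Psi(x)\ge\sum_ip_i\nabla^2\Phi(x+z_i)>0 .
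$$
Let $\ell$ be the affine function tangent to $\hat g$ at $x$. Then $\ell\le\hat g\le g$ and $\sum p_i(g-\ell)(x+z_i)=0$. So $\ell$ touches $g$ at each $x+z_i$. This gives $\nabla g(x+z_i)=\nabla\hat g(x)$, that is,
$$
\nabla\Phi(x+z_i)=\nabla\Psi(x)+4z_i .
$$
The function $\log\det$ is increasing and concave. Using (3.3) and $\sum p_iz_i=0$, we get
$$
\log\det\nabla^2\Psi(x)\ge t\sum_ip_ih(x+z_i)-\lambda+\tfrac12|\nabla\Psi(x)|^2-\tfrac12|x|^2+\tfrac{15}2\sum_ip_i|z_i|^2. \tag{3.5}
$$

*Step 3: conclusion.* Set $\psi=\Psi-|x|^2/2$ and $M=\nabla^2\psi(x)$. The eigenvalues of $M$ lie in $(-1,3]$. If some $z_i\neq0$, then $\hat g=\ell$ on the segment $[x,x+z_i]$. In that case $\nabla^2\hat g(x)$ is singular, so $M$ has the eigenvalue $3$ and $|M|^2\ge9$. Since $0\le h\le1$, we have in all cases
$$
\sum_ip_ih(x+z_i)\ge h(x)-|M|^2/9 .
$$
The function $(a-\log(1+a))/a^2=\int_0^1\frac{r\,dr}{1+ra}$ decreases on $(-1,\infty)$. Consequently
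$$
\log\det(I+M)\le\operatorname{tr}M-\tfrac19(3-\log4)|M|^2 .
$$
Insert these two estimates in (3.5), and note that $\frac12|\nabla\Psi|^2-\frac12|x|^2=x\cdot\nabla\psi+\frac12|\nabla\psi|^2$. This gives (3.2), because $(3-\log4-t)/9\ge9/100$. ∎

*Proof of Theorem 3.1.* Take $h,t,\lambda,\psi$ as in Lemma 3.3, and let $f=\nabla P_\varepsilon\psi$ with $\varepsilon>0$. This vector field is smooth and Lipschitz. Apply $P_\varepsilon$ to (3.2). The relations $\mathcal LP_\varepsilon=P_\varepsilon\mathcal L$ and $\nabla P_\varepsilon=e^{-\varepsilon}P_\varepsilon\nabla$, together with Jensen's inequality, show that everywhere
$$
\operatorname{div}f-x\cdot f\ge tP_\varepsilon h-\lambda+\tfrac9{100}|\nabla f|^2+\tfrac12|f|^2 .
$$
Completing the squares, we obtain, with $f$ evaluated at $Z$,
$$
\operatorname{div}f-Z\cdot f+A:\nabla f+V\cdot f\ge tP_\varepsilon h(Z)-\lambda-\tfrac{25}9|A|^2-\tfrac12|V|^2. \tag{3.6}
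$$

Let $\chi_j=\chi(\cdot/j)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$. Multiply (3.6) by $\chi_j(Z)$ and take expectations. By (3.1) applied to $\chi_jf$, the left side becomes $-E[(I+A):(f\otimes\nabla\chi_j)(Z)]$. This tends to $0$, since $|f||\nabla\chi_j|$ is uniformly bounded and tends to $0$ pointwise.

Hoeffding's lemma gives $\lambda\le t\int h\,d\gamma+t^2/8$. Let $j\to\infty$, then $\varepsilon\to0$, and take the supremum over $h$. With $\vartheta=d_{\rm TV}(Z,\eta)$, we find
$$
t\vartheta\le t^2/8+\tfrac{25}9E|A|^2+\tfrac12E|V|^2 .
$$
If $\vartheta>0$, the choice $t=4\vartheta/5$ yields $\frac{18}{25}\vartheta^2\le\frac{25}9E|A|^2+\frac12E|V|^2$, which implies the first claim.

For the second claim, use test functions $f(z)b(w)$, with $f$ in a countable family that is $C^1$-dense among the test functions supported in each ball of integer radius. This shows that (3.1) holds under almost every conditional law of $(Z,A,V)$ given $W$. Apply the first claim to these laws and use Jensen's inequality. ∎

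### 3.2. Mixed Gaussian targets

Let $u_1,\dots,u_d\in\operatorname{Dom}\delta$. Let $F\in\mathbb R^d$, $Y\in\mathbb R^m$ and $\Sigma\in\mathbb R^{d\times d}$ have entries in $\mathbb D^{1,2}$, with $\Sigma$ almost surely symmetric and positive definite. Put $S=\Sigma^{1/2}$, $v=S^{-1}u$ and $\Gamma_{ij}=\langle u_i,DF_j\rangle$. The normalized error terms are
$$
A=S^{-1}\Gamma S^{-1}-I,\qquad T=\big(S^{-1}\langle v_k,D\Sigma\rangle S^{-1},\ \langle v_k,DY\rangle\big)_{k\le d},\qquad V=S^{-1}(F-\delta(u)).
$$
We regard $T$ as a $d\times N$ matrix, where $N=d^2+m$.

**Theorem 3.4.** *Let $\Delta=\|A\|_2+\|T\|_2+\|V\|_2$ be finite. Let $\varphi:\mathbb R^d\times\mathbb R^m\to[-1,1]$ be Borel, and $1$-Lipschitz in its second argument. Then*
$$
\big|E[\varphi(F,Y)]-E[\varphi(S\eta,Y)]\big|\le C\big(\Delta+\Delta^2\log^2N\big), \tag{3.7}
$$
*where $C$ is an absolute constant.*

**Remark 3.5.** (a) The left side of (3.7) is at most $2$, so it is also at most $C\Delta\log(eN)$. In particular, $d_{\rm TV}(F,S\eta)\le C\Delta\log(ed)$ when $m=0$.

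(b) The order $\Delta$ is sharp, as is seen by comparing two centered normal laws with close variances.

(c) For $d=1$, the brackets are those of [NNP, Proposition 3.1], where $\varphi$ is of class $C^3$.

*Proof of Theorem 3.4.* We only use that $\Delta$ is an upper bound for the sum of the three norms, so we may assume $0<\Delta\le1/2$. All constants $C$ in this proof are absolute.

*Step 1: notation and integration by parts.* Let $\mathbb G=GL_d(\mathbb R)\times\mathbb R^m$. For a function of $\theta=(s,y)\in\mathbb G$, set $\tilde\nabla g=(s^T\nabla_sg,\nabla_yg)\in\mathbb R^N$. Thus $\tilde\nabla g\cdot(L,h)$ is the derivative of $g$ at $a=0$ along $a\mapsto(s(I+aL),y+ah)$.

Let $\mathcal C$ be the class of functions $g(x,\theta)$ in $C_b^\infty$ that vanish for $\theta$ outside a compact subset of $\mathbb G$. Put
$$
\mathcal T=\{\varphi\in\mathcal C:|\varphi|\le1,\ |\tilde\nabla\varphi|\le1\},\qquad \vartheta=\sup_{\varphi\in\mathcal T}|E\varphi(F,\Theta)-E\varphi(S\eta,\Theta)|\le2 .
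$$
For $g\in\mathcal C$, the function $g(x,\sigma^{1/2},y)$, extended by zero to all symmetric $\sigma$, belongs to $C_b^\infty$. By (2.1) and the chain rule, we obtain the vector identity
$$
E[Fg]=E\big[S\{(I+A)S^T\nabla_xg+\tilde T\,\tilde\nabla g+Vg\}\big],\qquad g\in\mathcal C, \tag{3.8}
$$
where functions are evaluated at $(F,\Theta)$. The $k$th row of $\tilde T$ is $(S^{-1}\dot S_k,\langle v_k,DY\rangle)$, where $S\dot S_k+\dot S_kS=\dot\Sigma_k:=\langle v_k,D\Sigma\rangle$. In an orthonormal basis in which $S=\operatorname{diag}(s_i)$, the entries of $S^{-1}\dot S_k$ are $(\dot\Sigma_k)_{ij}/(s_i(s_i+s_j))$. Hence $|\tilde T|\le|T|$. From now on, the Malliavin structure enters only through (3.8).

Fix $\varphi\in\mathcal T$ and write $U_t=U_t\varphi\in\mathcal C$. With $\varphi$ evaluated at $(e^{-t}x+c_ts\eta,\theta)$ and $H_k=H_k(\eta)$, Gaussian integration by parts gives
$$
\begin{aligned}
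s^T\nabla_xU_t&=e^{-t}c_t^{-1}E[\varphi H_1],& s^T\nabla_x^2U_t\,s&=e^{-2t}c_t^{-2}E[\varphi H_2],\\
\tilde\nabla U_t&=E[\tilde\nabla\varphi]+(E[\varphi H_2],0),& s^T\nabla_x\tilde\nabla U_t&=e^{-t}c_t^{-1}\big(E[H_1\otimes\tilde\nabla\varphi]+(E[\varphi H_3],0)\big).
\end{aligned}
$$
By Bessel's inequality,
$$
|\tilde\nabla U_t|\le C,\qquad|s^T\nabla_xU_t|+|s^T\nabla_x\tilde\nabla U_t|\le Ce^{-t}/c_t. \tag{3.9}
$$

*Step 2: a noisy observation of $\Theta$.* Fix a probability density $p=\omega^2$ with $\omega\in C_c^\infty(-1,1)$. Let $(\Xi,\xi)\in\mathbb R^{d\times d}\times\mathbb R^m$ have independent entries with density $p$, independent of everything else. Set
$$
r=\Delta/\sqrt N,\qquad\Theta'=(S',Y')=(S(I+r\Xi),\,Y+r\xi),\qquad Q=(I+r\Xi)^{-1}.
$$
Since $r|(\Xi,\xi)|\le\Delta\le1/2$, the operator norm of $Q$ is at most $2$, and $|Q-I|\le2\Delta$.

Given $\Theta=\theta$, the density of $\Theta'$ is
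$$
k(\theta,\theta')=r^{-N}|\det s|^{-d}\,p^{\otimes N}\big((s^{-1}s'-I)/r,\ (y'-y)/r\big).
$$
Let $J=\tilde\nabla_\theta\log k(\Theta,\Theta')$. With $\ell=p'/p$ applied entrywise,
$$
J\cdot(L,h)=-d\operatorname{tr}L-r^{-1}\ell(\Xi):\big(L(I+r\Xi)\big)-r^{-1}\ell(\xi)\cdot h .
$$
So $J$ depends only on $(\Xi,\xi)$, and $\|J\|_2\le d^{3/2}+C\sqrt N/r\le CN/\Delta$.

For $g_0\in C_c^\infty(\mathbb R^d\times\mathbb G)$, apply (3.8) to $g(x,\theta)=\int g_0(x,\theta')k(\theta,\theta')\,d\theta'$. With $g_0$ evaluated at $(F,\Theta')$, this gives
$$
E[Fg_0]=E\big[S\{(I+A)S^T\nabla_xg_0+(\tilde TJ+V)g_0\}\big].
$$
Let $G=S'^{-1}F$ and $f\in C_c^\infty(\mathbb R^d\times\mathbb G;\mathbb R^d)$. In the $j$th coordinate of the last identity, take $g_0=\sum_i(s'^{-1})_{ij}f_i(s'^{-1}x,\theta')$, and sum over $j$. Since $S'^{-1}S=Q$, we get
$$
E[G\cdot f(G,\Theta')]=E[(I+A'):\nabla f(G,\Theta')+V'\cdot f(G,\Theta')], \tag{3.10}
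$$
where $A'=Q(I+A)Q^T-I$ and $V'=Q(\tilde TJ+V)$. We have $\|A'\|_2\le10\Delta$. As $J$ is independent of $\tilde T$, we also have $\|V'\|_2\le CN$.

*Step 3: short times.* The term $V'$ is not small, but a rotation compensates for this. Let
$$
a=\Delta/N,\qquad b=\sqrt{1-a^2},\qquad Z=aG-b\eta,\qquad W=bG+a\eta .
$$
Let $f(z,w,\theta')$ be a smooth vector field with compact support, evaluated at $(Z,W,\Theta')$. Using (3.10) for fixed $\eta$, and then integration by parts in $\eta$, we have
$$
\begin{aligned}
E[G\cdot f]&=E[(I+A'):(a\nabla_zf+b\nabla_wf)+V'\cdot f],\\
E[((I+A')\eta)\cdot f]&=E[(I+A'):(-b\nabla_zf+a\nabla_wf)].
\end{aligned}
$$
Subtract $b$ times the second line from $a$ times the first. The derivatives in $w$ cancel, leaving
$$
E[Z\cdot f-\operatorname{div}_zf]=E[A':\nabla_zf+(bA'\eta+aV')\cdot f].
$$
Since $\|A'\eta\|_2=\|A'\|_2$, Theorem 3.1 gives
$$
d_{\rm TV}\big((Z,W,\Theta'),(\eta',W,\Theta')\big)\le C\Delta .
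$$

Now $F=S'(aZ+bW)$. Replacing $Z$ by $\eta'$ turns this into $b^2F+S'(a\eta'+ab\eta)$, and $a^2+a^2b^2=1-b^4$. Define $t_0$ by $e^{-t_0}=b^2$. Then
$$
|E\varphi(F,\Theta')-EU_{t_0}(F,\Theta')|\le C\Delta .
$$
By integration along the segment from $\Theta$ to $\Theta'$, every smooth $g$ satisfies $|g(\Theta')-g(\Theta)|\le2\Delta\sup|\tilde\nabla g|$. In view of (3.9), we conclude that
$$
|E\varphi(F,\Theta)-EU_{t_0}(F,\Theta)|\le C\Delta. \tag{3.11}
$$

*Step 4: long times.* Define
$$
K(x,\theta)=\int_{t_0}^\infty s^T\nabla_x^2U_t\,s\,dt=\int_{t_0}^\infty e^{-2t}c_t^{-2}E[\varphi H_2]\,dt .
$$
Insert (3.8) in (2.4). By (3.9), (3.11) and $\int_0^\infty e^{-t}c_t^{-1}dt=\pi/2$,
$$
|E\varphi(F,\Theta)-E\varphi(S\eta,\Theta)|\le C\Delta+\Delta\|K(F,\Theta)\|_2. \tag{3.12}
$$

We estimate the last norm by using $|K|^2$ as a test function. Since $c_{t_0}\ge a$,
$$
\int_{t_0}^\infty e^{-2t}c_t^{-2}dt=\log(1/c_{t_0})\le\Lambda:=\log(N/\Delta),
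$$
and so $|K|\le\sqrt2\Lambda$. If $|M|=|(L,h)|=1$, the derivative of $E[\varphi\,M:H_2]$ in the direction $(L,h)$ equals
$$
E\big[(\tilde\nabla\varphi\cdot(L,h))\,M:H_2\big]+E\big[\varphi\,\{(L:H_2)(M:H_2)-L\eta\cdot(M+M^T)\eta\}\big].
$$
By the Cauchy–Schwarz inequality, its absolute value is at most $\sqrt2+2+2$. Hence $|K|^2/(17\Lambda^2)\in\mathcal T$.

For fixed $\theta$, let $\sum_k\varphi_k$ be the Hermite expansion of $z\mapsto\varphi(sz,\theta)$. Then $K(sz,\theta)=\sum_{k\ge2}k^{-1}e^{-kt_0}\nabla^2\varphi_k(z)$, so that
$$
\int|K(sz,\theta)|^2\gamma(dz)\le\sum_{k\ge2}\frac{k(k-1)}{k^2}\|\varphi_k\|^2_{L^2(\gamma)}\le1 .
$$
It follows that $E|K(F,\Theta)|^2\le1+17\Lambda^2\vartheta$. Taking the supremum in (3.12), we get
$$
\vartheta\le C\Delta+C\Delta\Lambda\sqrt\vartheta\le C\Delta+C\Delta^2\Lambda^2+\vartheta/2 .
$$
Since $\Delta\log^2(1/\Delta)$ is bounded, $\vartheta\le C(\Delta+\Delta^2\log^2N)$.

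*Step 5: approximation.* Let $\varphi(x,y)$ be as in the statement, and assume first that $\varphi\in C_b^\infty$. Multiply it by $\chi_j(\theta)=\chi(j^{-1}\log(1+|s|^2+|s^{-1}|^2+|y|^2))$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. Then $\chi_j\to1$ on $\mathbb G$ and $|\tilde\nabla\chi_j|\le C/j$, so the left side of (3.7) is at most $\vartheta$.

The $1$-Lipschitz maps from $\mathbb R^m$ to $[-1,1]$ form a compact set for locally uniform convergence, in which those of class $C_b^\infty$ are dense. A general $\varphi$ is therefore a pointwise limit of finite sums $\sum_i\mathbf 1_{E_i}(x)b_i(y)$, with $(E_i)$ a Borel partition and the $b_i$ smooth maps of this kind. Finally, approximate $(\mathbf 1_{E_i})$ by a $C_b^\infty$ partition of unity, in $L^1$ of the laws of $F$ and $S\eta$. ∎

The next statement requires no negative moment of $\Sigma$.

**Corollary 3.6.** *Let $\varepsilon=\|\Gamma-\Sigma\|_2+\|\langle u,D\Sigma\rangle\|_2+\|\langle u,DY\rangle\|_2+\|F-\delta(u)\|_2$. Whether or not $\Delta$ is finite, for every $\lambda\ge1$ the left side of (3.7) is at most*
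$$
C_{d,m}\big(\lambda^3\varepsilon+P(|S^{-1}|>\lambda)\big).
$$

*Proof.* Let $w=\chi(|S^{-1}|^2/\lambda^2)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $|\tilde\nabla w|\le C$. We may assume $E[w^2]\ge1/2$, since otherwise the bound is trivial.

Apply (3.8) to $w^2g$. This shows that (3.8) holds under $P'=w^2P/E[w^2]$, with $V$ replaced by $V+2\tilde T\tilde\nabla w/w$. The three error terms are at most $C\lambda^3\varepsilon$ in $L^2(P')$. Apply the preceding proof under $P'$, and note that $d_{\rm TV}(P,P')\le1-E[w^2]\le P(|S^{-1}|>\lambda)$. ∎

For a fixed $\Sigma$, the condition $\varepsilon\to0$ thus implies convergence in total variation. If $E|S^{-1}|^\alpha<\infty$, the rate is $\varepsilon^{\alpha/(\alpha+3)}$. In comparison, [NNP, Theorem 3.4] gives the exponent $\alpha/(3\alpha+3)$ in the Kolmogorov distance, for $d=1$, $\alpha\le1$ and errors measured in $L^1$.

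## 4. Further notation and two lemmas

### 4.1. Notation

Fix $q_1,\dots,q_d\ge1$ and let $q=\max_kq_k$. Let $u_k\in\operatorname{Dom}\delta^{q_k}$ be symmetric. Assume that all coordinates $Z_j$ of
$$
Z=(F,S,Y)\in\mathbb R^d\times\mathbb R^{d\times d}\times\mathbb R^m
$$
belong to $\mathbb D^{q,2q}$. The matrix $S$ need not be symmetric. Let $R$ be the sum, over $k=1,\dots,d$, of the absolute values of the following integrable variables:

1. $F_k-\delta^{q_k}(u_k)$;
2. $\langle u_k,D^{q_k}F_j\rangle-(SS^T)_{kj}$, for $j=1,\dots,d$;
3. all brackets $\langle u_k,D^{i_1}Z_{j_1}\otimes\dots\otimes D^{i_l}Z_{j_l}\rangle$ with $i_1,\dots,i_l\ge1$ and $i_1+\dots+i_l=q_k$, other than those appearing in item 2.

When $F_k=\delta^{q_k}(u_k)$, $S$ is diagonal and $Y=(X(h_1),\dots,X(h_m))$, these are the brackets of [NNP, Theorem 5.1].

We put $\kappa(s)=1+|s^{-1}|$. In this section and the next, constants depend only on $d,m,q$ and the integrability exponents.

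### 4.2. Two lemmas

**Lemma 4.1.** *There are random variables $R_{k,\alpha}$ with $|R_{k,\alpha}|\le CR$ such that, for every $\varphi(x,\theta)$ in $C_b^\infty$,*
$$
E\varphi(F,\Theta)-E\varphi(S\eta,\Theta)=\sum_{k=1}^d\sum_{|\alpha|\le q}\int_0^\infty E\big[R_{k,\alpha}\,\partial^\alpha\partial_{x_k}U_t\varphi(Z)\big]dt. \tag{4.1}
$$
*Here $\alpha$ is a multi-index in all the variables $(x,s,y)$.*

*Proof.* For $g\in C_b^\infty$, formula (2.1), the Faà di Bruno formula and the symmetry of $u_k$ give
$$
E[F_kg(Z)]=\sum_jE[(SS^T)_{kj}\partial_{x_j}g(Z)]+\sum_{|\alpha|\le q}E[R_{k,\alpha}\partial^\alpha g(Z)],
$$
where each $R_{k,\alpha}$ is a fixed linear combination of the variables listed above. Take $g=\partial_{x_k}U_t\varphi$ and use (2.4). ∎

Let $s$ be invertible, $g$ a bounded function and $\pi$ a polynomial. Changing variables to $z=e^{-t}x+c_ts\eta$ and differentiating the resulting kernel, we find
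$$
\big|\partial_x^a\partial_s^{c}\,E[\pi(\eta)g(e^{-t}x+c_ts\eta)]\big|\le C_{\pi,a,c}\,\kappa(s)^{|a|+|c|}(e^{-t}/c_t)^{|a|}\|g\|_\infty. \tag{4.2}
$$
In particular, derivatives in $s$ create no singularity as $t\to0$.

**Lemma 4.2.** *Assume that $q\ge2$ and that $S$ is almost surely invertible. Let $0<r\le1$, and let $G\in C_b^\infty$ satisfy, at invertible $s$,*
$$
|\partial_x^a\partial_\theta^bG|\le\kappa(s)^{|a|+|b|}\,r^{-|a|-|b|/2},\qquad|a|+|b|\le q+1. \tag{4.3}
$$
*Then $|EG(F,\Theta)-EG(S\eta,\Theta)|\le Cr^{1-q}E[\kappa(S)^{q+1}R]$.*

*Proof.* We claim that, for $|a|\ge1$ and $|a|+|b|\le q+1$,
$$
|\partial_x^a\partial_\theta^bU_tG|\le Ce^{-t}\kappa^{q+1}\max(r,c_t)^{-|a|}\,r^{-|b|/2}.
$$
If $c_t\le r$, differentiate under the expectation and use (4.3). A derivative in $s$ acting through the first argument of $G$ costs at most $c_t|\eta|\kappa/r\le\kappa|\eta|$. If $c_t>r$, use (4.3) for the derivatives acting on the second argument of $G$, and (4.2) for the others.

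Write $|a|=j+1$, so that $|b|\le q-j$. The integral $\int_0^\infty e^{-t}\max(r,c_t)^{-j-1}dt$ is at most $C$ for $j=0$, $C\log(e/r)$ for $j=1$, and $Cr^{1-j}$ for $2\le j\le q$. Since $q\ge2$, its product with $r^{-(q-j)/2}$ is at most $Cr^{1-q}$ in each case. Now apply (4.1). ∎

## 5. Bounds for higher orders

### 5.1. The general statement

For a function $\varphi(x,y)$ on $\mathbb R^d\times\mathbb R^m$ and $q\ge2$, set
$$
[\varphi]_q=\max\big\{\|\partial_x^a\partial_y^b\varphi\|_\infty:\ 1\le|a|+|b|\le q,\ |a|\le q-1\big\}.
$$

**Theorem 5.1.** *In the setting of Section 4.1, let $\varphi$ be bounded and continuous. In each statement below, assume that the derivatives on the right side exist and are continuous and bounded.*

*(a) For arbitrary $S$ and $q\ge1$,*
$$
|E\varphi(F,Y)-E\varphi(S\eta,Y)|\le C_{d,m,q}\max_{1\le|\alpha|\le q+1}\|\partial^\alpha\varphi\|_\infty\,E[R].
$$

*(b) If $S$ is almost surely invertible and $q\ge2$, then for every $p\in(1,\infty)$,*
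$$
|E\varphi(F,Y)-E\varphi(S\eta,Y)|\le C_{d,m,q,p}\,[\varphi]_q\,\big\|(1+|S^{-1}|)^{q+1}R\big\|_p .
$$

Part (a) is a small modification of the argument in [NNP]. The substance of the theorem is part (b).

### 5.2. Case $q=2$, and optimality

For double integrals, [NNP, Proposition 5.3] requires five derivatives. Part (b), combined with smooth approximation of Lipschitz functions, gives the following.

**Corollary 5.2.** *If $q=2$, $m=0$ and $S$ is almost surely invertible, then for every $p>1$,*
$$
d_{\rm W}(F,S\eta)\le C_{d,p}\big\|(1+|S^{-1}|)^3R\big\|_p .
$$

The next statement is proved in the Appendix. We write $\|\cdot\|_{C^\beta}$ for the usual Hölder norm of order $\beta$.

**Proposition 5.3.** *Let $q\ge2$, $1\le p<\infty$ and $0\le\beta<q-1$. Take $d=1$, $m=0$ and $S=1$. There is no constant $C$ such that*
$$
|E\varphi(F)-E\varphi(\eta)|\le C\|\varphi\|_{C^\beta}\|R\|_p
$$
*for all $\varphi\in C_b^\infty$ and all $F=\delta^q(u)$ with $u$ symmetric and belonging to every Sobolev space.*

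### 5.3. Proof of Theorem 5.1

By mollification we may assume $\varphi\in C_b^\infty$. As $\varphi$ does not depend on $s$,
$$
\partial_x^a\partial_y^b\partial_s^cU_t\varphi=e^{-t|a|}c_t^{|c|}\,E\big[\pi(\eta)\,(\partial_x^{a'}\partial_y^b\varphi)(e^{-t}x+c_ts\eta,y)\big], \tag{5.1}
$$
where $\pi$ is a monomial and $|a'|=|a|+|c|$. In (4.1) we always have $|a|\ge1$ and $|a|+|b|+|c|\le q+1$. Part (a) follows.

For part (b), assume $[\varphi]_q\le1$ and put $\varepsilon=\|\kappa(S)^{q+1}R\|_p$. By (a), we may assume $0<\varepsilon<\infty$. Let $\rho=\min(1,\varepsilon^{1/(q-1)})$.

*Step 1: smoothing.* Convolve $\varphi$ in $x$, at scale $\rho$, with a fixed kernel in $C_c^\infty$ that has integral one and vanishing moments of orders $1,\dots,q-2$. By Taylor's formula, this changes $\varphi$ by at most $C\rho^{q-1}\le C\varepsilon$. We may therefore assume that
$$
[\varphi]_q\le C,\qquad|\nabla_x^{q+1}\varphi|\le C\rho^{-2}. \tag{5.2}
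$$

*Step 2: the integrable terms.* By (4.2), we may remove $j$ of the $x$-derivatives from $\varphi$ in (5.1), at the cost of a factor $C(\kappa/c_t)^j$. Take the smallest $j$ for which the remaining derivative is controlled by $[\varphi]_q$. Then $j\le1$, except when $b=0$ and $|a'|=q+1$, in which case $j=2$. If in that case $c\ne0$, the factor $c_t^{|c|}$ cancels one power of $c_t^{-1}$.

Thus every derivative in (4.1), other than the pure $x$-derivatives of order $q+1$, is at most $C\kappa^2e^{-t}/c_t$. These terms contribute at most $C\varepsilon$.

For the pure $x$-derivatives of order $q+1$, the times with $c_t\le\rho$ also contribute at most $C\varepsilon$. This follows from (5.2), since $\int_{\{c_t\le\rho\}}e^{-2t}dt=\rho^2/2$. If $\rho=1$, the proof is finished. So we assume from now on that $\varepsilon=\rho^{q-1}<1$.

*Step 3: the critical terms.* Let $g$ be an $x$-derivative of $\varphi$ of order $q-1$. Then $|g|+|\nabla_yg|\le C$. For $r>0$, set
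$$
K_r(x,\theta)=\int_{\{c_t>r\}}e^{-(q+1)t}c_t^{-2}\,E[g(e^{-t}x+c_ts\eta,y)H_2(\eta)]\,dt,
$$
so that $K_r=0$ for $r\ge1$. After two integrations by parts in $\eta$, each remaining time integral in (4.1) is an entry of $(s^{-1})^TK_\rho\,s^{-1}$, for some such $g$. By Hölder's inequality, it suffices to prove that
$$
\|K_\rho(Z)\|_{p/(p-1)}\le C. \tag{5.3}
$$

Since $e^{-2t}dt=c_t\,dc_t$, we have
$$
|K_\rho-K_r|\le C\log(r/\rho),\qquad r\ge\rho. \tag{5.4}
$$
For $r<1$, let $\tilde g$ be a mollification of $g$ in $y$ at scale $\sqrt r$. Define $\tilde K_r$ as $K_r$, with $\tilde g$ in place of $g$. Then $\tilde K_r\in C_b^\infty$ and
$$
|\tilde K_r-K_r|\le C\sqrt r\log(1/r)\le C. \tag{5.5}
$$
We need two further properties of $\tilde K_r$.

First, its moments under the target law are bounded. Fix $\theta$, let $\bar g(z)=\tilde g(sz,y)$, and define $t_r$ by $c_{t_r}=r$. Then $\tilde K_r(sz,\theta)=\nabla^2w(z)$, where
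$$
w=\int_{t_r}^\infty e^{-(q-1)t}P_t\bar g\,dt,\qquad\mathcal Lw=(q-1)w-e^{-(q-1)t_r}P_{t_r}\bar g .
$$
So $|\mathcal Lw|\le C$, and Meyer's inequality (2.3) gives
$$
\|\tilde K_r(S\eta,\Theta)\|_\ell\le C_\ell\qquad\text{for every }1<\ell<\infty. \tag{5.6}
$$

Second, (4.2) gives
$$
|\partial_x^a\partial_y^b\partial_s^c\tilde K_r|\le C\kappa^{|a|+|c|}\,r^{-(|b|-1)_+/2}\int_r^1\sigma^{-1-|a|}\,d\sigma .
$$
The integral is at most $r^{-|a|}$ if $a\ne0$, and equals $\log(1/r)\le Cr^{-1/2}$ if $a=0$. Hence all derivatives of $\tilde K_r$ of orders $1,\dots,q+1$ satisfy (4.3), up to a constant.

*Step 4: a tail estimate.* Fix $\lambda\ge1$, and choose the scale $r=\rho e^\lambda$. If $r\ge1$, then $|K_\rho|\le C\lambda$ by (5.4). Otherwise, (5.4) and (5.5) give $|K_\rho|\le|\tilde K_r|+C\lambda$.

In the latter case, let $\chi$ be a fixed smooth function on matrices, with values in $[0,1]$, equal to $0$ on the unit ball and to $1$ outside the ball of radius $2$. By Step 3 and the chain rule, $G=\chi(\tilde K_r/\lambda)$ satisfies (4.3), up to a constant independent of $r$ and $\lambda$. Lemma 4.2 and (5.6) yield
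$$
P(|\tilde K_r(Z)|>2\lambda)\le P(|\tilde K_r(S\eta,\Theta)|>\lambda)+Cr^{1-q}\varepsilon\le C_\ell\lambda^{-\ell}+Ce^{-(q-1)\lambda}.
$$
Therefore $P(|K_\rho(Z)|>C\lambda)\le C_\ell\lambda^{-\ell}$ for all $\lambda\ge1$. Taking $\ell>p/(p-1)$ proves (5.3). ∎

## 6. Application to weighted quadratic variations

Let $B$ be a fractional Brownian motion on $[0,1]$ with Hurst index $H\in(1/4,3/4)$, realized as $B_t=X(\mathbf 1_{[0,t]})$. For $0\le k<n$, put $e_k=n^H\mathbf 1_{[k/n,(k+1)/n]}$ and $\xi_k=X(e_k)$. Then $\langle e_k,e_l\rangle=\rho_H(k-l)$, where
$$
\rho_H(j)=\tfrac12\big(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H}\big).
$$
Let $f:\mathbb R\to\mathbb R^d$ be of class $C^4$. Assume that $f$ and its first four derivatives are bounded by $C\exp(C|x|^a)$ for some $a<2$. Define
$$
F_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}f(B_{k/n})(\xi_k^2-1),\qquad\Sigma=2\sum_{j\in\mathbb Z}\rho_H(j)^2\int_0^1(ff^T)(B_t)\,dt .
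$$

**Proposition 6.1.** *Assume that $\Sigma$ is almost surely invertible and that $E|\Sigma^{-1}|^\alpha<\infty$ for some $\alpha>3$. Let $\beta=\min(2H-\frac12,\frac32-2H)$. Then*
$$
d_{\rm TV}(F_n,\Sigma^{1/2}\eta)\le Cn^{-\beta},
$$
*with $C$ independent of $n$. The same rate holds for the left side of (3.7) with $Y=(B_{t_1},\dots,B_{t_m})$.*

This rate was obtained in [NNP, Proposition 6.1] for $d=1$ and test functions of class $C^5$, under the weaker condition $\alpha>1$. See [MN] for higher Hermite variations.

*Proof.* Put $b=n^{-\min(H,1-H)}$, $\varrho=n^{(2H-1)_+}$ and $r=n^{-\beta}$. One checks that
$$
\sqrt n\,b^2=r\le1,\qquad b\sqrt\varrho\le r,\qquad\varrho/\sqrt n\le r. \tag{6.1}
$$
Let $a_k(t)=\langle e_k,\mathbf 1_{[0,t]}\rangle$. The covariance of $B$ gives $|a_k(t)|\le Cb$, $\sum_{|j|<n}|\rho_H(j)|\le C\varrho$ and $|\rho_H(j)|\le C(1+|j|)^{2H-2}$. Consequently, the Gram matrices of $(e_k)$, $(e_k\otimes e_k)$ and $(e_k\otimes e_l)$ have operator norms at most $C\varrho$, $C$ and $C\varrho^2$, respectively. We use these bounds together with the continuity of $\delta$ and $\delta^2$.

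Write $D_k=D_{e_k}$. Write $G=O_j(x)$ if $\|G\|_{\mathbb D^{j,p}}\le C_px$ for every finite $p$, uniformly in all indices. Set
$$
u_n=n^{-1/2}\sum_kf(B_{k/n})\,\xi_k\,e_k .
$$
The normalizations in Theorem 3.4 cost at most $C(1+|\Sigma^{-1}|)^{3/2}$, which belongs to $L^{2\alpha/3}$ with $2\alpha/3>2$. By Hölder's inequality, it suffices to show that $F_n-\delta(u_n)$, $\langle u_n,D\Sigma\rangle$, $\langle u_n,DY\rangle$ and $\Gamma-\Sigma$ are all $O_0(r)$.

*Step 1: linear terms.* Let $|w_k|\le Cb$ be deterministic, and let $g$ have $j+1$ derivatives with the above growth. The first formula in (2.2) gives
$$
n^{-1/2}\sum_kw_k\,g(B_{k/n})\,\xi_k=O_j(b\sqrt\varrho+\sqrt n\,b^2)=O_j(r). \tag{6.2}
$$
Therefore
$$
F_n-\delta(u_n)=n^{-1/2}\sum_ka_k(k/n)f'(B_{k/n})\xi_k=O_0(r),\qquad W_t:=\langle u_n,\mathbf 1_{[0,t]}\rangle=O_2(r).
$$
The second bound takes care of $\langle u_n,DY\rangle$. It also takes care of $\langle u_n,D\Sigma\rangle$, because $D\Sigma$ is a constant multiple of $\int_0^1(ff^T)'(B_t)\mathbf 1_{[0,t]}\,dt$. Moreover, by (6.1) and (6.2),
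$$
\begin{aligned}
D_lW_t&=n^{-1/2}\sum_ka_k(t)\big[\rho_H(k-l)f(B_{k/n})+a_l(k/n)f'(B_{k/n})\xi_k\big]=O_1(br),\\
D_l^2W_t&=n^{-1/2}\sum_ka_k(t)a_l(k/n)\big[2\rho_H(k-l)f'(B_{k/n})+a_l(k/n)f''(B_{k/n})\xi_k\big]=O_0(b^2r).
\end{aligned}
$$

*Step 2: the matrix $\Gamma$.* Fix $i,j$, and let $G_{kl}=f_i(B_{k/n})f_j(B_{l/n})$ and $G_l=f_j'(B_{l/n})W^i_{l/n}$. Then
$$
\Gamma_{ij}=\frac2n\sum_{k,l}\rho_H(k-l)G_{kl}\,\xi_k\xi_l+\frac1{\sqrt n}\sum_lG_l(\xi_l^2-1).
$$
By Step 1, $G_l=O_2(r)$, $D_lG_l=O_1(br)$ and $D_l^2G_l=O_0(b^2r)$. By (2.2), the second term is $O_0(r+\sqrt\varrho\,br+\sqrt n\,b^2r)=O_0(r)$.

In the first term, $G_{kl}=O_2(1)$, and each derivative $D_k$ or $D_l$ gains a factor $b$. By (2.2) again, replacing $\xi_k\xi_l$ by $\rho_H(k-l)$ produces an error
$$
O_0\big(\varrho/\sqrt n+\varrho^{3/2}b/\sqrt n+\varrho b^2\big)=O_0(r).
$$

It remains to compare $\frac2n\sum_{k,l}\rho_H(k-l)^2G_{kl}$ with $\Sigma_{ij}$. Group the terms according to $z=l-k$, and use $\|f(B_t)-f(B_s)\|_p\le C_p|t-s|^H$. Since $\beta\le H$, the difference has $L^p$ norm at most
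$$
Cn^{-H}+C\sum_{z\in\mathbb Z}\rho_H(z)^2\min(1,|z|/n)^H\le Cn^{-\beta}\Big(1+\sum_{z\in\mathbb Z}\rho_H(z)^2|z|^\beta\Big).
$$
The series converges, because $4H-4+\beta\le2H-\frac52<-1$. ∎

## Appendix: proof of Proposition 5.3

*Step 1: reduction to functions of one variable.* Let $(e_i)$ be an orthonormal sequence in $\mathfrak H$, and let $H_j$ denote the one-dimensional Hermite polynomials. For $M\ge1$ and $0\le j\le q$, set
$$
f_j=(Mq!)^{-1/2}\sum_{i=1}^MH_{q-j}(X(e_i))\,e_i^{\otimes j},\qquad G=f_0 .
$$
Then $\delta f_j=f_{j-1}$ and $Df_j=(q-j)f_{j+1}$. The $f_j$ are bounded in every Sobolev space, and $G$ converges in law to $\eta$ as $M\to\infty$. We write $\approx$ when a difference tends to zero in every Sobolev space.

A connected contraction of $k\ge2$ of these tensors has the form $M^{-k/2}\sum_i\pi(X(e_i))e_i^{\otimes l}$, with $\pi$ a polynomial. Its Sobolev norms are $O(M^{(1-k)/2})$ if $l\ge1$, and $O(M^{1-k/2})$ if $l=0$. It is therefore $\approx0$, unless $k=2$ and $l=0$, in which case it is $\approx$ its mean. In particular, $\langle f_1,DG\rangle\approx1$. Also, $\langle f_q,D^qG\rangle=1$.

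Let $\partial^*g=xg-g'$. For smooth $g$ with derivatives of polynomial growth, the product rule for $\delta$ now gives
$$
\delta(g(G)f_j)\approx g(G)f_{j-1}\quad(j\ge2),\qquad\delta(g(G)f_1^{\otimes j})\approx(\partial^*g)(G)f_1^{\otimes(j-1)}\quad(j\ge1).
$$
For two such functions $v$ and $w$, take
$$
u=v(G)f_q+w(G)f_1^{\otimes q},\qquad\Phi=\partial^*v+(\partial^*)^qw .
$$
By continuity of $\delta$, we have $F=\delta^q(u)\approx\Phi(G)$.

Expand the derivatives of $\Phi(G)$ into tensor products of derivatives of $G$. In a bracket with $f_q$, only $D^qG$ survives as $M\to\infty$. In a bracket with $f_1^{\otimes q}$, only $(DG)^{\otimes q}$ survives. Hence
$$
\limsup_{M\to\infty}\|R\|_p\le\|v\Phi'-1+w\Phi^{(q)}\|_{L^p(\gamma)}+\sum_{\substack{l\ge2\\ i_1+\dots+i_l=q}}\|w\,\Phi^{(i_1)}\cdots\Phi^{(i_l)}\|_{L^p(\gamma)}. \tag{A.1}
$$

*Step 2: an oscillating perturbation.* Fix $\lambda\ge1$. Let $b(x)=\cos\lambda x$ and $\psi=(\partial^*)^qb$. For $a>0$, choose
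$$
v=1-a\psi',\qquad w=a\big((q+1)b+\partial^*b'\big).
$$
Since $\psi'=(\partial^*)^qb'+q(\partial^*)^{q-1}b$, we get $\Phi(x)=x+a\psi(x)$. As $a\to0$, every term in (A.1) is $O(a^2)$, except the one containing $w(\Phi')^q$. The right side of (A.1) is thus at most $Ca\lambda^2+O(a^2)$, with $C$ independent of $\lambda$.

Let $\varphi(x)=\cos(\lambda x-(q+1)\pi/2)$. Then $\|\varphi\|_{C^\beta}\le C\lambda^\beta$ and $\varphi^{(q+1)}=\lambda^{q+1}b$. By Gaussian integration by parts,
$$
E\varphi(\Phi(\eta))-E\varphi(\eta)=aE[\varphi'(\eta)\psi(\eta)]+O(a^2)=a\lambda^{q+1}E[b(\eta)^2]+O(a^2),
$$
and $E[b(\eta)^2]\ge1/2$.

Suppose the inequality in Proposition 5.3 held. Letting $M\to\infty$ and then $a\to0$, we would obtain $\lambda^{q+1}\le C\lambda^{\beta+2}$ for all $\lambda\ge1$. This is impossible when $\beta<q-1$. ∎
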